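\documentclass[leqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\GS}{\Gamma^{\mathbb{S}}}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}

\title{Polynomial diffusion models from finite subgroups of $O(3)$:
a proof by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bakry and Bressaud attached to the finite subgroups of $O(3)$ a list of
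diffusion operators, in dimensions 2 and 3, whose eigenvectors are orthogonal
polynomials. We prove their result by one short argument, valid for every
finite reflection group, in place of a computation for each model.
\end{abstract}

\section{Introduction}

This note is concerned with bounded domains carrying an elliptic diffusion
operator which is diagonal in a basis of orthogonal polynomials, ordered by a
weighted degree. The main result of Bakry and Bressaud~\cite{BB}, tabulated in
their Section~9, is a list of sixteen such domains or families of domains. Six
are planar: they are the images of the sphere $\Sp^2$ under two invariants
$\theta=(\theta_1,\theta_2)$ of a reflection group. The other ten lie in
$\R^3$. To get them, one adds a secondary invariant $\eta$, writes the
spherical co-metric in terms of $(\theta,\eta)$, and then treats $\eta$ as a
free variable. The relation $\eta^2=P(\theta)$ reappears as a piece of the
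boundary.

The proof in~\cite{BB} goes model by model: the co-metric is computed, its
determinant is factored, and the factors are tested against a boundary
equation. The success of this procedure in dimension~3 is left unexplained
there. We show that it has nothing to do with the groups. \emph{Every}
polynomial system with boundary $PQ=0$ produces one with boundary
$Q(P-Z^2)=0$ (Proposition~\ref{double}). The boundary equation follows from
the product rule, and ellipticity from completing a square. The planar systems
come from textbook facts on reflection groups, with no need to know their
co-metrics. What remains for each group is to name its invariants and its
mirrors.

The framework and Proposition~\ref{model}, which we prove again, are due to
Bakry, Orevkov and Zani~\cite{BOZ}. So is the idea of two-fold covers of planar
models, which they use for the ordinary degree. Orevkov has since classified
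the planar models for all weights~\cite{O1}, and has studied quotients by
Coxeter groups in higher dimension~\cite{O2}. Our planar step is the classical
fact that gradients of invariants are tangent to the discriminant,
see~\cite{Ar,SYS}. Orthogonal polynomials on domains $Z^2<P$ with $P$ at most
quadratic go back to Agahanov and Koornwinder, see~\cite{Ko}, and
Xu~\cite{Xu} studies their differential operators. We know of no earlier
statement of Proposition~\ref{double}.

\section{Polynomial systems and their eigenvectors}

Give positive integer degrees $a_1,\dots,a_d$ (a \emph{valuation}) to the
coordinates $t_1,\dots,t_d$ of $\R^d$, and let $\cH_N$ be the space of real
polynomials of degree at most $N$. A \emph{co-metric} is a symmetric matrix
$g$ of polynomials with $\deg g^{ij}\le a_i+a_j$. We identify it with the
bilinear operator
\[
\Gamma(f,h)=\sum_{i,j}g^{ij}\,\partial_if\,\partial_jh ,
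\]
which satisfies $\deg\Gamma(f,h)\le\deg f+\deg h$.

\begin{definition}\label{system}
Let $\Omega\subset\R^d$ be nonempty, open, bounded and connected, let $\Gamma$
be a co-metric, and let $F$ be a polynomial which is positive on $\Omega$. We
call $(\Omega,\Gamma)$ a polynomial system with reduced equation $F$ if
\begin{enumerate}
\item[(a)] $g$ is positive definite on $\Omega$;
\item[(b)] the polynomials vanishing on $\partial\Omega$ are exactly the
multiples of $F$;
\item[(c)] $F$ divides $\Gamma(t_i,F)$ for every $i$ (the boundary equation).
\end{enumerate}
\end{definition}

\begin{remark}
By (b), $F$ has no repeated or superfluous factor. Its real irreducible
factors are also irreducible over $\mathbb C$, as is required in~\cite{BB}.
Indeed, a factor $A\bar A$ could be replaced by the real or the imaginary part
of $A$, giving a nonzero polynomial of lower degree that vanishes on
$\partial\Omega$.
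\end{remark}

Condition (c) passes to factors. If $F=PQ$, then $P$ and $Q$ are coprime, and
$Q\,\Gamma(f,P)=\Gamma(f,F)-P\,\Gamma(f,Q)$ is a multiple of $P$. Hence
\begin{equation}\label{factor}
P \text{ divides } \Gamma(f,P)\quad
\text{for every factor $P$ of $F$ and every polynomial $f$,}
\end{equation}
and the quotient has degree at most $\deg f$.

\begin{proposition}\label{model}
Let $(\Omega,\Gamma)$ be a polynomial system whose reduced equation $F$ has
irreducible factors $F_1,\dots,F_k$. Let $\mu=\rho\,dt$ be a probability
measure on $\Omega$ with $\rho$ proportional to $\prod_q|F_q|^{\alpha_q}$,
$\alpha_q\in\R$, and put
\[
\LL f=\frac1\rho\sum_{i,j}\partial_i(\rho\,g^{ij}\partial_jf).
\]
Then $L^2(\mu)$ has an orthonormal basis of polynomial eigenvectors of $\LL$
which contains a basis of each $\cH_N$. (One says that $(\Omega,\Gamma,\mu)$
is a polynomial model.)
\end{proposition}

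\begin{proof}
We have
$\LL f=\sum_{i,j}\partial_i(g^{ij}\partial_jf)+\sum_q\alpha_q\Gamma(f,F_q)/F_q$,
so $\LL$ preserves $\cH_N$ by~\eqref{factor}. Let $\chi$ be smooth, equal to
$0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. As a function on $\Omega$,
$\chi(F/\varepsilon)$ has compact support. For polynomials $f,h$, integration
by parts therefore gives
\[
\int\chi\Big(\frac F\varepsilon\Big)\big(h\,\LL f+\Gamma(f,h)\big)\,d\mu
=-\int h\;\frac F\varepsilon\,\chi'\Big(\frac F\varepsilon\Big)\;
\frac{\Gamma(f,F)}F\,d\mu .
\]
Since $\Gamma(f,F)/F$ is a polynomial, the last integrand is bounded uniformly
in $\varepsilon$, and it tends pointwise to $0$ with $\varepsilon$. Thus
$\int h\,\LL f\,d\mu=-\int\Gamma(f,h)\,d\mu$, and $\LL$ is symmetric on
polynomials. Diagonalize it on the orthogonal complement of $\cH_{N-1}$ in
$\cH_N$, for each $N$. The resulting family is complete because $\Omega$ is
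bounded.
\end{proof}

\section{Doubling a polynomial system}

Let $(\Omega,\Gamma)$ be a polynomial system with reduced equation $PQ$, where
$P$ and $Q$ are positive on $\Omega$; we allow $Q=1$. Let $m$ be a positive
integer with $\deg P\le 2m$. By~\eqref{factor},
\[
B_i=\frac{\Gamma(t_i,P)}{2P}\qquad\text{and}\qquad
C=\frac{\Gamma(P,P)}{4P}=\frac12\sum_iB_i\,\partial_iP
\]
are polynomials, of degrees at most $a_i$ and $2m$. Add a variable $Z$ of
degree $m$, and define a domain and a co-metric in $\R^{d+1}$ by
\begin{equation}\label{hat}
\begin{gathered}
\hO=\{(t,Z):\ t\in\Omega,\ Z^2<P(t)\},\\
\hG(t_i,t_j)=g^{ij},\qquad \hG(t_i,Z)=B_iZ,\qquad
\hG(Z,Z)=C+m^2(P-Z^2).
\end{gathered}
\end{equation}

\begin{proposition}\label{double}
$(\hO,\hG)$ is a polynomial system with reduced equation $Q(P-Z^2)$.
\end{proposition}

\begin{proof}
Clearly $\hO$ is open, bounded and connected, and $Q(P-Z^2)>0$ on it.

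(a) Write $g[\xi]=\sum g^{ij}\xi_i\xi_j$. The quadratic form of $\hG$, at
$(\xi,\tau)\in\R^d\times\R$, equals
\begin{equation}\label{square}
g\Big[\xi+\frac{\tau Z}{2P}\,dP\Big]
+\tau^2\,(P-Z^2)\Big(m^2+\frac CP\Big),
\end{equation}
because the first term expands to
$g[\xi]+2\tau Z\sum_iB_i\xi_i+\tau^2Z^2C/P$. As $C\ge0$ on $\Omega$, this form
is positive definite on $\hO$.

(b) At a point of $\partial\hO$, either $Z^2=P(t)$, or $t\in\partial\Omega$
and $Z^2<P(t)$. In the second case $P(t)\ne0$, so $Q(t)=0$. Thus $Q(P-Z^2)$
vanishes on $\partial\hO$.

Conversely, let $R$ vanish on $\partial\hO$, and divide it by $P-Z^2$ as a
polynomial in $Z$. The remainder has degree at most one in $Z$ and vanishes on
both graphs $Z=\pm\sqrt P$ over $\Omega$, so it is zero. Write
$R=(P-Z^2)\sum_kR_k(t)Z^k$. If $t\in\partial\Omega$ and $P(t)>0$, the whole
segment $Z^2<P(t)$ lies in $\partial\hO$, so that $R_k(t)=0$ for all $k$.
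Hence $PR_k$ vanishes on $\partial\Omega$ and is a multiple of $PQ$, that is,
$Q$ divides $R_k$.

(c) It suffices to treat the two factors separately:
\begin{align*}
\hG(t_i,P-Z^2)&=2B_iP-2Z\cdot B_iZ=2B_i\,(P-Z^2),\\
\hG(Z,P-Z^2)&=2CZ-2Z\big(C+m^2(P-Z^2)\big)=-2m^2Z\,(P-Z^2),\\
\hG(t_i,Q)&=\Gamma(t_i,Q),\qquad\quad \hG(Z,Q)=Z\,\Gamma(P,Q)/(2P).
\end{align*}
The last two polynomials are multiples of $Q$ by~\eqref{factor}; for the
second, note that $\Gamma(P,Q)$ is divisible by each of the coprime
polynomials $P$ and $Q$.
\end{proof}

\section{Invariants of reflection groups}

Let $W\subset O(d+1)$, $d\ge1$, be a nontrivial finite group generated by
reflections, and let $r=|x|^2$. Choose a linear equation for each mirror
(reflecting hyperplane), and let $\delta$ be the product of these linear
forms. Since $W$ permutes the mirrors, $\delta^2$ is invariant. We use three
standard facts.
\begin{enumerate}
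\item (Chevalley, \cite[\S3.5]{Hu}.) The algebra of invariant polynomials is
generated by $d+1$ algebraically independent homogeneous polynomials. As $r$
is not a polynomial in the invariant linear forms, it can be taken as one of
them. We call the others $\theta=(\theta_1,\dots,\theta_d)$, and use their
degrees $a_1,\dots,a_d$ as the valuation.
\item The Jacobian determinant of $(r,\theta)$ is a nonzero constant multiple
of $\delta$ \cite[\S3.13]{Hu}.
\item $W$ acts transitively on the chambers, the connected components of
$\{\delta\ne0\}$ \cite[\S1.12]{Hu}.
\end{enumerate}

On the unit sphere $\Sp$, an invariant of degree at most $N$ is thus equal to
$R(\theta)$ for some $R\in\cH_N$. The scalar product of the spherical
gradients of two homogeneous polynomials $f,h$, of degrees $p,q$, is
\[
\GS(f,h)=\nabla f\cdot\nabla h-pq\,fh ,
\]
and it is invariant when $f$ and $h$ are. So there are a co-metric
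$\Gamma=(g^{ij})$ and a polynomial $F$ such that, on $\Sp$,
\[
\GS(\theta_i,\theta_j)=g^{ij}(\theta),\qquad \delta^2=F(\theta).
\]
We put $M=\Sp\cap\{\delta=0\}$ and $\Omega=\theta(\Sp\setminus M)$.

\begin{theorem}\label{main}~
\begin{enumerate}
\item $(\Omega,\Gamma)$ is a polynomial system with reduced equation $F$, and
$\det g$ is a positive constant multiple of $F$.
\item Let $\delta=\eta\eta'$, where $\eta$ has degree $m\ge1$ and $\eta^2$ is
invariant. There are unique polynomials $P,Q,B_i,D$ such that, on $\Sp$,
\[
\eta^2=P(\theta),\quad \eta'^2=Q(\theta),\quad
\GS(\theta_i,\eta)=B_i(\theta)\,\eta,\quad
\GS(\eta,\eta)=D(\theta)-m^2\eta^2 .
\]
The domain $\hO=\{t\in\Omega,\ Z^2<P(t)\}$, with the co-metric
\begin{equation}\label{matrix}
\begin{pmatrix} g^{ij}&B_iZ\\ B_jZ&D-m^2Z^2\end{pmatrix}
\end{equation}
and the valuation $(a_1,\dots,a_d,m)$, is a polynomial system with reduced
equation $Q(P-Z^2)$.
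\end{enumerate}
\end{theorem}

\begin{remark}\label{same}
The $3\times3$ co-metrics of~\cite{BB} express $\GS$ on
$(\theta_1,\theta_2,\eta)$ in precisely the shape~\eqref{matrix}. In
particular the coefficient of $\eta^2$ in their last entry is $-n^2$,
$-(n+1)^2$, $-36$, $-81$ or $-225$, which is $-m^2$ each time. By uniqueness
they are, misprints aside, the co-metrics of the theorem.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
1. On $\Sp$, the gradient of $r$ is twice the unit normal, so the square of
the Jacobian of $(r,\theta)$ is $4\det g(\theta)$. By fact~2, $\det g(\theta)$
is a positive constant multiple of $\delta^2$. Off $M$, the Gram matrix
$g(\theta)$ is therefore positive definite, which is (a), and
$\theta:\Sp\to\R^d$ is a local diffeomorphism. So $\Omega$ is open, and a
polynomial $R$ is determined by the values of $R(\theta)$ on $\Sp$.

By fact~3, $\Omega$ is connected. Its closure is the compact set
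$\theta(\Sp)$. Since $F>0$ on $\Omega$ and $F=0$ on $\theta(M)$, we get
$\partial\Omega=\theta(M)$.

For (b), let $R$ vanish on $\partial\Omega$. The invariant $R(\theta)$
vanishes on $M=-M$, hence so do its even and odd parts. Multiplying their
homogeneous components by powers of $r$, we make each part homogeneous without
changing it on $\Sp$. It then vanishes on each mirror. Being symmetric about
that mirror, it is divisible by the square of its equation. So each part is
$\delta^2$ times an invariant, and $F$ divides $R$.

Finally, the chain rule gives
\begin{equation}\label{chain}
\Gamma(f,h)(\theta)=\GS\big(f(\theta),h(\theta)\big)\qquad\text{on }\Sp .
\end{equation}
In particular $\Gamma(t_i,F)(\theta)=2\delta\,\GS(\theta_i,\delta)$ vanishes
on $M$, and (c) follows from (b).

2. Both $\eta^2$ and $\eta'^2=\delta^2/\eta^2$ are invariant. This defines $P$
and $Q$, positive on $\Omega$, with $F=PQ$ and $\deg P\le2m$. Apply
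Proposition~\ref{double}. By~\eqref{chain}, its polynomials $B_i$ and $C$
satisfy $B_i(\theta)\eta=\GS(\theta_i,\eta)$ and $C(\theta)=\GS(\eta,\eta)$.
With $D=C+m^2P$, the co-metric~\eqref{hat} is~\eqref{matrix}. Uniqueness holds
because $\Omega$ is open.
\end{proof}

From here on $d=2$. We write $(x,y,z)$ for a point of $\R^3$ and $(X,Y)$ for
$(t_1,t_2)$. It remains to recognize the polynomials of~\cite{BB} as
generators $\theta$ and as factors $\eta$ of $\delta$.

The full symmetry groups of the tetrahedron, the cube and the icosahedron have
generators of degrees $(2,3,4)$, $(2,4,6)$ and $(2,6,10)$ \cite[\S3.7]{Hu}. In
these degrees, every product of two or more generators is divisible by $r$.
For these three groups we may therefore take as $\theta_1,\theta_2$ any
homogeneous invariants of the right degrees which are not divisible by $r$.
A product of real linear forms is never divisible by $r$.

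\section{Cyclic and dihedral families}\label{dihedral}

For $n\ge1$, write $(x+iy)^n=X_n+iY_n$, and let $H_n(X,Y)=(1-X)^n-Y$. On the
sphere,
\[
Y_n^2=H_n(z^2,X_n^2).
\]
Let $W_n$ be generated by the reflections in the $n$ vertical planes which
make up $\{Y_n=0\}$, and let $W_n'$ be generated by $W_n$ and $z\mapsto-z$.
The invariants of the planar dihedral group are the polynomials in $x^2+y^2$
and $X_n$. So we may take
\[
\begin{array}{lll}
W_n: & \theta=(z,X_n), & \delta=Y_n,\\
W_n': & \theta=(z^2,X_n), & \delta=z\cdot Y_n,\\
W_{2n}': & \theta=(z^2,X_n^2), & \delta=z\cdot X_n\cdot Y_n .
\end{array}
\]
The third line follows from the second, since $X_{2n}=2X_n^2-(r-z^2)^n$ and
$Y_{2n}=2X_nY_n$. In each line, every displayed factor of $\delta$ has an
invariant square.

\section{Tetrahedron and cube}\label{cube}

Let $O_3=xyz$, $O_4=x^4+y^4+z^4$ and $O_6=(x^2-y^2)(y^2-z^2)(z^2-x^2)$. The
group $\cO_J$ of the cube consists of the signed permutations of the
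coordinates. Those with an even number of minus signs form the group $\cT|\cO$
of the tetrahedron. As $O_4(1,i,0)\neq0$, $r$ does not divide $O_4$, and we
may take
\[
\begin{array}{lll}
\cT|\cO: & \theta=(O_3,O_4), & \delta=O_6,\\
\cO_J: & \theta=(O_3^2,O_4), & \delta=O_3\cdot O_6 .
\end{array}
\]
Again the factors have invariant squares. On the sphere, $O_6^2$ is the
discriminant of the cubic $T^3-T^2+\frac12(1-O_4)T-O_3^2$, whose roots are
$x^2,y^2,z^2$. Thus $4O_6^2=H(O_3^2,O_4)$, with
\[
H(X,Y)=(1-Y)^2(2Y-1)+20X-36XY-108X^2 .
\]

\section{Icosahedron}\label{ico}

Let $c=(1+\sqrt5)/2$, and let $\cI_J\simeq A_5\times\{\pm\mathrm{Id}\}$ be the
group of the icosahedron whose vertices are the cyclic permutations of
$(\pm c,\pm1,0)$. Multiplying the linear forms dual to its $6$ vertex axes,
its $10$ face axes and its $15$ edge axes gives the polynomials
of~\cite{BB}:
\begin{align*}
I_6&=\prod(c^2x^2-y^2),\qquad
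I_{10}=(x+y+z)\prod(-x+y+z)(c^{-2}x^2-c^2y^2),\\
I_{15}&=\prod x\,(cx+\tfrac yc+z)(-cx+\tfrac yc+z)
(cx-\tfrac yc+z)(cx+\tfrac yc-z),
\end{align*}
where the products run over the cyclic permutations of $(x,y,z)$. The group
permutes the axes of each kind, so it preserves these polynomials up to sign.
The sign is trivial on the simple group $A_5$, and on $-\mathrm{Id}$ in even
degree. So $I_6$ and $I_{10}$ are invariant. The mirrors are orthogonal to the
edge axes, and Theorem~\ref{main} applies with $\theta=(I_6,I_{10})$ and
$\eta=\delta=I_{15}$.

\begin{remark}\label{explicit}
Nothing more is needed for the proof, but the explicit equation can also be
found by hand. Rescale to $X=c^{-3}I_6$ and $Y=\sqrt5\,I_{10}$. On the circle
$\Sp\cap\{z=0\}$, with $w=\sqrt5\,(x^2-y^2)$,
\[
X=\frac{(w^2-5)(w+1)}{40},\qquad Y=\frac{w^2(5-w^2)(3w-5)}{200},\qquad
\frac{dY}{dw}=w(2-w)\frac{dX}{dw}.
\]
This circle lies in a mirror, so the spherical gradients of $X$ and $Y$ are
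tangent to it. On it $\GS(w,w)=4(5-w^2)$, whence
\[
g^{11}=\frac{(5-w^2)(3w^2+2w-5)^2}{400},\quad
g^{12}=w(2-w)g^{11},\quad g^{22}=w^2(2-w)^2g^{11}.
\]
All mirrors are conjugate, so the circle is mapped onto $\partial\Omega$.
Moreover $\deg g^{ij}\le20$, while $\deg F=30$ because $r$ does not divide
$\delta^2$. By (b), these values determine $g$, and comparing coefficients
in $w$ gives
\begin{gather*}
g^{11}=-36X^2-7X-Y,\qquad g^{12}=-60XY+40X^2+5X+3Y,\\
g^{22}=-100Y^2-960X^3-240XY-240X^2-15X-25Y .
\end{gather*}
So $I_{15}^2$ is a positive constant multiple of $S=\frac14\det g$, that is,
of
\begin{align*}
S(X,Y)={}&8640X^5+3440X^4+3600X^3Y+455X^3+795X^2Y\\
&+325XY^2+25Y^3+20X^2+40XY+4Y^2 .
\end{align*}
\end{remark}

\section{Summary}

We can now state the result of~\cite{BB}, with their names for the domains. In
the last two rows, the three invariants are rescaled by constants so that
$\eta^2=S(\theta)$, as in Remark~\ref{explicit}.
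\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c||c|c|c|c|c|}
\hline
W&\theta&\eta&\eta'&\text{Domain}&\text{Reduced equation}\\
\hline\hline
W_n&(z,X_n)&&&\Omega_1^{(n)}&H_n(X^2,Y^2)\\
&&Y_n&1&\Omega_2^{(n)}&H_n(X^2,Y^2)-Z^2\\
\hline
W_n'&(z^2,X_n)&&&\Omega_3^{(n)}&XH_n(X,Y^2)\\
&&Y_n&z&\Omega_4^{(n)}&X\,(H_n(X,Y^2)-Z^2)\\
&&zY_n&1&\Omega_5^{(n)}&XH_n(X,Y^2)-Z^2\\
\hline
W_{2n}'&(z^2,X_n^2)&&&\Omega_6^{(n)}&XYH_n(X,Y)\\
&&zY_n&X_n&\Omega_7^{(n)}&Y\,(XH_n(X,Y)-Z^2)\\
&&zX_n&Y_n&\Omega_8^{(n)}&H_n(X,Y)\,(XY-Z^2)\\
&&X_nY_n&z&\Omega_9^{(n)}&X\,(YH_n(X,Y)-Z^2)\\
\hline
\cT|\cO&(O_3,O_4)&&&\Omega_{11}&H(X^2,Y)\\
&&O_6&1&\Omega_{12}&H(X^2,Y)-4Z^2\\
\hline
\cO_J&(O_3^2,O_4)&&&\Omega_{13}&XH(X,Y)\\
&&O_6&O_3&\Omega_{14}&X\,(H(X,Y)-4Z^2)\\
&&O_3O_6&1&\Omega_{15}&XH(X,Y)-4Z^2\\
\hline
\cI_J&(I_6,I_{10})&&&\Omega_{21}&S(X,Y)\\
&&I_{15}&1&\Omega_{22}&S(X,Y)-Z^2\\
\hline
\end{array}
\]

\begin{theorem}[Bakry--Bressaud]
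Each row of the table gives a polynomial system with the stated reduced
equation, in $\R^2$ if no $\eta$ is listed and in $\R^3$ otherwise. Its
co-metric is the spherical one written in terms of the listed invariants, as
in Theorem~\ref{main}, and its valuation is given by their degrees. With any
probability measure whose density is proportional to a product of powers of
the absolute values of the irreducible factors of the equation, it is a
polynomial model.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} to the data of
Sections~\ref{dihedral}--\ref{ico}, and then Proposition~\ref{model}.
\end{proof}

The summary tables of~\cite{BB} omit the factor $Y$ for $\Omega_7^{(n)}$ and
the constant term of $H$, and differ from ours by signs and constants in the
rows involving $H$. The missing terms are present in Sections~6 and~7 of that
paper.

\section{Further remarks}

Formula~\eqref{square} shows that the determinant of~\eqref{matrix} is
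$\det g\cdot(P-Z^2)D/P$, which is a constant multiple of $Q\,(P-Z^2)\,D$. The
additional factors found in the determinants of~\cite{BB} are therefore those
of $D$, and $D(\theta)$ is simply $|\nabla\eta|^2$.

The same formula describes the geometry. Put $Z=\sqrt P\cos\varphi$ with
$0<\varphi<\pi$. Then $\hG(t_i,\varphi)=0$ and $\hG(\varphi,\varphi)=D/P$. So
each three-dimensional model is a warped product of the planar one with an
interval, the fibre over $\theta(x)$ having length
$\pi|\eta(x)|/|\nabla\eta(x)|$.

Finally, Theorem~\ref{main} holds in every dimension, and
Proposition~\ref{double} involves no group. The latter can be iterated, and
can be applied to any other polynomial system.

\end{document}
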